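\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,bm}
\usepackage{amsthm}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newcommand\R{{\mathbb R}}
\newcommand\dx{\,\mathrm{d}x}
\newcommand\dt{\,\mathrm{d}t}
\newcommand\ddt{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\tr}{tr}

\journal{}

\begin{document}

\begin{frontmatter}

\title{A short proof of the regularity criteria for Navier--Stokes equations via one directional derivative of the velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Fang and Zhang proved that a solution of the 3D Navier--Stokes equations stays regular if $\partial_3\bm u\in L^p((0,T);L^q(\R^3))$ with $\frac2p+\frac3q=2$ and $\frac32<q\le6$. For axisymmetric solutions they needed only $\partial_3u^3$, with $\frac32<q<\infty$. We give a short, self-contained proof of both statements. Each follows from two energy estimates and one absorption argument. The main simplification comes from an elementary anisotropic inequality, which reduces the pressure estimate for $q<2$ to H\"older's inequality and the boundedness of the Riesz transforms.
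\end{abstract}

\end{frontmatter}

\section{Introduction}

This note concerns the incompressible Navier--Stokes system
\begin{equation}\label{NS}
\left\{
\begin{aligned}
&\partial_t\bm u+(\bm u\cdot\nabla)\bm u-\Delta\bm u+\nabla\Pi=0,\qquad t>0,\ x\in\R^3,\\
&\nabla\cdot\bm u=0,\qquad \bm u|_{t=0}=\bm u_0,
\end{aligned}
\right.
\end{equation}
for a velocity $\bm u=(u^1,u^2,u^3)$ and a pressure $\Pi$.

Data of finite energy generate global weak solutions, by the work of Leray \cite{Leray} and Hopf \cite{Hopf}. Such a solution is smooth if $\bm u\in L^p_tL^q_x$ with $\frac2p+\frac3q=1$ \cite{ESS,Prodi,Serrin}, or if $\nabla\bm u\in L^p_tL^q_x$ with $\frac2p+\frac3q=2$ \cite{BdV}.

I. Kukavica and M. Ziane \cite{KZ07} showed that, for $\frac94\le q\le3$, the second condition need only be imposed on $\partial_3\bm u$. The lower bound on $q$ was reduced in \cite{Cao,Zhang,NS}, and Z. Skal\'ak \cite{Skalak} reached $\frac32<q\le3$. H. Chen, D. Fang and T. Zhang \cite{CFZ} obtained $\frac32<q\le6$. Later H. Chen, W. Le and C. Qian \cite{CLQ} treated all finite $q>\frac32$ by local energy methods, under the stronger assumption of $L^{p,1}$ Lorentz integrability in time. Our purpose is to give a simpler proof of the main theorem of \cite{CFZ}.

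\begin{theorem}[\cite{CFZ}]\label{thm}
Let $\bm u_0\in H^1(\R^3)$ be divergence free, let $\bm u$ be the corresponding strong solution of \eqref{NS}, and let $0<T<\infty$. If
\begin{equation}\label{H1}
\partial_3\bm u\in L^p((0,T);L^q(\R^3)),\quad \frac2p+\frac3q=2,\quad \frac32<q\le6,
\end{equation}
then $\bm u$ is regular in $(0,T]$. For axisymmetric $\bm u_0$ the same conclusion holds if
\begin{equation}\label{H2}
\partial_3u^3\in L^p((0,T);L^q(\R^3)),\quad \frac2p+\frac3q=2,\quad \frac32<q<\infty.
\end{equation}
\end{theorem}

Precisely, if $T^*$ is the maximal existence time, the hypotheses are used only on $(0,\min\{T,T^*\})$, and the conclusion is $T^*>T$.

\begin{remark}
The proof also covers $(p,q)=(1,\infty)$ in \eqref{H2}. It covers $(p,q)=(\infty,\frac32)$ in both criteria when the norm is below an absolute constant; for \eqref{H1} this was noted in \cite{CFZ}.
\end{remark}

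The proof of the criterion \eqref{H1} has three steps. Write $u^h=(u^1,u^2)$.

Step 1. Estimate of $\nabla u^h$.

We test the horizontal equations with $-\Delta u^h$. Apart from terms bounded by $|\partial_3\bm u||\nabla u^h|^2$, this leaves only the product $u^3\partial_3\bm u$, to be estimated in $L^2$. This one identity replaces the separate estimates of the vertical vorticity and of $\partial_3\bm u$ in \cite{CFZ}, as well as the Biot--Savart decomposition that recovers $u^h$ from them.

Step 2. Estimate of $u^3$.

We estimate $u^3$ in $L^m$, with $m=4$ for $q<2$ and $m=\frac92$ for $q\ge2$. The pressure contributes a factor $u^h$. For $m=4$, the homogeneity of the estimates asks that one half of this factor be controlled by $\partial_3\bm u$. That is exactly what the inequality
\begin{equation}\label{key}
\|f\|_{\frac{4q}{2-q}}\le C\|\partial_3f\|_q^{1/2}\|\nabla^2f\|_2^{1/2}
\end{equation}
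provides. The corresponding inequality in \cite[Lemma 2.2]{CFZ} has the power $\frac{4q}{5q+6}<\frac12$ on $\|\partial_3f\|_q$. The deficit is recovered there from a further anisotropic inequality for $u^3$ and an interpolation with five parameters. With \eqref{key}, neither is needed.

Step 3. Absorption.

The two estimates now have the same form for every $q\in(\frac32,6]$, and only the numerical values of the exponents change. A single absorption on a short time interval replaces the three closing arguments of \cite{CFZ}.

The general scheme is not new. Estimating the horizontal velocity through a two-dimensional cancellation, and coupling it with a Lebesgue norm of $u^3$, goes back to Kukavica and Ziane \cite{KZ06,KZ07}. Anisotropic Sobolev inequalities were applied to this problem by C. Cao \cite{Cao}. From \cite{CFZ} we take the two values of $m$, the splitting of the pressure, and the H\"older exponents for $u^3\partial_3\bm u$ when $q<2$ and for the pressure when $q\ge2$. Inequality \eqref{key} is a quick consequence of Troisi's inequality \cite{Troisi}; our contribution is its use to shorten and unify the argument. We have not been able to compare individual estimates with those of \cite{Skalak}.

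In \cite{CFZ}, the criterion \eqref{H2} is reduced by Hardy's inequality to a regularity theorem of Kubica, Pokorn\'y and Zaj\c aczkowski \cite{KPZ}. We keep the Hardy step and replace that theorem by two unweighted energy identities for the swirl and the angular vorticity. Identities of this kind are classical; see \cite{CL,KPZ,NP}.

Section 2 contains the notation and three elementary lemmas. Sections 3 and 4 give the \textit{a priori} estimates under \eqref{H1} and \eqref{H2}, respectively. Section 5 completes the proof.

\section{Notations and preliminary}

We write $\|\cdot\|_a$ for the norm of $L^a(\R^3)$, $a'$ for the conjugate exponent, $x_h=(x_1,x_2)$ and $\nabla_h=(\partial_1,\partial_2)$. Throughout, $\frac2p+\frac3q=2$ and $q\ge\frac32$. Constants, including those implied by $\lesssim$, depend only on the exponents. In particular, they do not depend on the time interval.

We use the classical local theory (see e.g. \cite{RRS}). There is a unique maximal solution $\bm u\in C([0,T^*);H^1)\cap L^2_{loc}([0,T^*);H^2)$. It belongs to $C^\infty((0,T^*);H^k)$ for every $k$ and satisfies $\|\bm u(t)\|_2\le\|\bm u_0\|_2$. If $T^*<\infty$, then $\|\nabla\bm u(t)\|_2\to\infty$ as $t\to T^*$. By uniqueness, axisymmetry is preserved. The pressure is $\Pi=\sum_{i,j}R_iR_j(u^iu^j)$, where the Riesz transforms $R_i$ are bounded on $L^a$ for $1<a<\infty$.

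All estimates are made on an interval $[T_1,T_2]\subset(0,T^*)$. We set $L^s_tL^a_x=L^s((T_1,T_2);L^a(\R^3))$ and
\[
\|f\|_V=\|f\|_{L^\infty_tL^2_x}+\|\nabla f\|_{L^2_tL^2_x}.
\]

\begin{lemma}
We have
\begin{equation}\label{emb}
\|f\|_{L^s_tL^a_x}\lesssim\|f\|_V\qquad\text{if }\ \frac2s+\frac3a=\frac32,\quad 2\le a\le6,
\end{equation}
and
\begin{equation}\label{tri}
\int_{T_1}^{T_2}\|g\|_q\|f\|_{2q'}^2\dt\lesssim\|g\|_{L^p_tL^q_x}\|f\|_V^2.
\end{equation}
\end{lemma}

\begin{proof}
Interpolation between $L^2$ and $L^6$ gives $\|f\|_a\lesssim\|f\|_2^{1-2/s}\|\nabla f\|_2^{2/s}$, hence \eqref{emb}. For \eqref{tri}, use H\"older's inequality and \eqref{emb} with $(s,a)=(2p',2q')$.
\end{proof}

\begin{lemma}\label{lem:aniso}
Let $f\in H^3(\R^3)$ with $\partial_3f\in L^q(\R^3)$. Then
\begin{align}
\|f\|_{3q}&\lesssim\|\partial_3f\|_q^{1/3}\|\nabla f\|_2^{2/3}&&\text{if }q<\infty,\label{an1}\\
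\|f\|_{\frac{4q}{2-q}}&\lesssim\|\partial_3f\|_q^{1/2}\|\nabla^2f\|_2^{1/2}&&\text{if }q<2.\label{an2}
\end{align}
\end{lemma}

\begin{proof}
Both follow from Troisi's inequality: for $1<a_i<\infty$ and $2\le b<\infty$,
\begin{equation}\label{troisi}
\|f\|_b^3\lesssim\prod_{i=1}^3\|\partial_if\|_{a_i}\qquad\text{if }\ \sum_{i=1}^3\frac1{a_i}=1+\frac3b.
\end{equation}
We recall its proof. Put $\gamma_i=1+b/a_i'$, so that $\sum_i\gamma_i=2b$. Then
\[
|f|^{\gamma_i}\le F_i:=\gamma_i\int_\R|f|^{\gamma_i-1}|\partial_if|\,\mathrm{d}x_i,
\]
and $F_i$ does not depend on $x_i$. The Cauchy--Schwarz inequality in each variable, followed by H\"older's inequality, gives
\[
\|f\|_b^{2b}\le\Big(\int(F_1F_2F_3)^{1/2}\dx\Big)^2\le\prod_{i=1}^3\|F_i\|_{L^1(\R^2)}\lesssim\|f\|_b^{2b-3}\prod_{i=1}^3\|\partial_if\|_{a_i}.
\]
Since $\|f\|_b<\infty$, this proves \eqref{troisi}.

The choice $(a_1,a_2,a_3)=(2,2,q)$ gives \eqref{an1}. For \eqref{an2}, let $b=\frac{4q}{2-q}$ and define $a>2$ by $\frac2a=\frac1b+\frac12$. Integration by parts yields
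\[
\|\partial_if\|_a^a=-(a-1)\int f\,|\partial_if|^{a-2}\partial_i^2f\dx\lesssim\|f\|_b\|\partial_if\|_a^{a-2}\|\nabla^2f\|_2,
\]
so $\|\partial_if\|_a^2\lesssim\|f\|_b\|\nabla^2f\|_2$. Now \eqref{troisi} with the exponents $(a,a,q)$ gives $\|f\|_b^3\lesssim\|f\|_b\|\nabla^2f\|_2\|\partial_3f\|_q$, which is \eqref{an2}.
\end{proof}

The last lemma is a special case of the Prodi--Serrin criterion.

\begin{lemma}\label{lem:cont}
If $T^*<\infty$, then $\|\bm u(t)\|_4$ is unbounded as $t\to T^*$.
\end{lemma}

\begin{proof}
Testing \eqref{NS} with $-\Delta\bm u$ gives
\[
\frac12\ddt\|\nabla\bm u\|_2^2+\|\Delta\bm u\|_2^2\le\|\bm u\|_4\|\nabla\bm u\|_4\|\Delta\bm u\|_2\lesssim\|\bm u\|_4\|\nabla\bm u\|_2^{1/4}\|\Delta\bm u\|_2^{7/4}.
\]
Hence $\ddt\|\nabla\bm u\|_2^2\lesssim\|\bm u\|_4^8\|\nabla\bm u\|_2^2$. By Gronwall's inequality, a bound on $\|\bm u\|_4$ would keep $\|\nabla\bm u\|_2$ bounded up to $T^*$.
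\end{proof}

\section{Some \textit{a priori} estimates for $\frac32<q\le6$}

Choose exponents according to the following table.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccccc}
 &\ \alpha\ &\ m\ &1/b&1/c&1/d\\ \hline
\frac32\le q<2&\frac12&4&\frac1{2q}-\frac14&\frac16&\frac5{12}-\frac1{2q}\\
2\le q\le6&\frac23&\frac92&\frac1{3q}&\frac9{14}-\frac6{7q}&\frac27-\frac8{21q}
\end{array}
\]
In both rows $\frac3m=1-\frac\alpha2$ and
\begin{equation}\label{space}
\frac\alpha q+\frac{1-\alpha}c+\frac1d=\frac12,\qquad \frac1q+\frac1b+\frac{m-1}d=1.
\end{equation}
Moreover $2\le c\le6$ and $m\le d\le3m$. Indeed, $6<d\le12$ in the first row, while $2\le c\le\frac{14}3$ and $\frac92\le d\le\frac{21}2$ in the second.

The corresponding time exponents $\tilde b,\tilde c,\tilde d$ are fixed by scaling:
\[
\frac2{\tilde b}+\frac3b=\frac2{\tilde d}+\frac3d=\frac3m,\qquad \frac2{\tilde c}+\frac3c=\frac32.
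\]
Substituting these relations and $\frac2p+\frac3q=2$ into \eqref{space}, we get
\begin{equation}\label{time}
\frac\alpha p+\frac{1-\alpha}{\tilde c}+\frac1{\tilde d}=\frac12,\qquad \frac1p+\frac1{\tilde b}+\frac{m-1}{\tilde d}=1.
\end{equation}

Assume in this section that $\|\partial_3\bm u\|_{L^p_tL^q_x}\le\epsilon\le1$, and put
\[
w=|u^3|^{m/2},\qquad X=\|\nabla u^h\|_V,\qquad Z=\|w\|_V^{2/m}.
\]
Both $X$ and $Z$ are finite, since $[T_1,T_2]\subset(0,T^*)$. We have
\begin{equation}\label{norms}
\|\nabla u^h\|_{L^{\tilde c}_tL^c_x}\lesssim X,\qquad
\|u^3\|_{L^{\tilde d}_tL^d_x}\lesssim Z,\qquad
\|u^h\|_{L^{\tilde b}_tL^b_x}\lesssim\epsilon^{1-\alpha}X^\alpha\le X^\alpha.
\end{equation}
The first two bounds are \eqref{emb} for $\nabla u^h$ and for $w$. The third is Lemma \ref{lem:aniso} followed by H\"older's inequality in time. In the first row we use \eqref{an2} and $\frac1{\tilde b}=\frac1{2p}+\frac14$; in the second, \eqref{an1} and $\tilde b=3p$. From now on the two rows need not be distinguished.

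\subsection{Estimate of $\nabla u^h$}

Testing the first two equations of \eqref{NS} with $-\Delta u^h$, we find
\begin{align*}
\frac12\ddt\|\nabla u^h\|_2^2+\|\nabla^2u^h\|_2^2
&=\int\big((u^h\cdot\nabla_h)u^h+\nabla_h\Pi+u^3\partial_3u^h\big)\cdot\Delta u^h\dx\\
&=:I_1+I_2+I_3.
\end{align*}
Let $A=(\partial_iu^j)_{i,j=1,2}$. Then $\tr A=-\partial_3u^3$ and, as for any $2\times2$ matrix, $A^2=(\tr A)A-(\det A)\mathrm{Id}$. In particular,
\[
\sum_{i,j,k=1}^2\partial_ku^i\,\partial_iu^j\,\partial_ku^j=A^2:A=-\partial_3u^3\,(|A|^2-\det A).
\]
Integration by parts therefore gives
\[
I_1=\int\partial_3u^3\Big(|A|^2-\det A-\frac12|\nabla u^h|^2\Big)\dx-\int(\partial_3u^h\cdot\nabla_h)u^h\cdot\partial_3u^h\dx.
\]
The pressure satisfies
\begin{align*}
-\Delta\Pi=\sum_{i,j=1}^3\partial_iu^j\partial_ju^i&=\tr(A^2)-(\tr A)^2+2\,\partial_3\bm u\cdot\nabla u^3\\
&=-2\det A+2\,\nabla\cdot(u^3\partial_3\bm u),
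\end{align*}
so that
\[
I_2=\int\Delta\Pi\,\partial_3u^3\dx=2\int\partial_3u^3\det A\dx+2\int u^3\partial_3\bm u\cdot\nabla\partial_3u^3\dx.
\]
Incompressibility gives $|\partial_3\bm u|\lesssim|\nabla u^h|$ and $|\nabla\partial_3u^3|\lesssim|\nabla^2u^h|$. Thus each integrand in $I_1,I_2,I_3$ is bounded by a multiple of $|\partial_3\bm u||\nabla u^h|^2$ or of $|u^3\partial_3\bm u||\nabla^2u^h|$. By H\"older's and Young's inequalities,
\begin{equation}\label{dh}
\ddt\|\nabla u^h\|_2^2+\|\nabla^2u^h\|_2^2\lesssim\|\partial_3\bm u\|_q\|\nabla u^h\|_{2q'}^2+\|u^3\partial_3\bm u\|_2^2.
\end{equation}
Since $|u^3\partial_3\bm u|\lesssim|\partial_3\bm u|^\alpha|\nabla u^h|^{1-\alpha}|u^3|$, the first identities in \eqref{space} and \eqref{time}, together with \eqref{norms}, yield
\[
\|u^3\partial_3\bm u\|_{L^2_tL^2_x}\lesssim\epsilon^\alpha X^{1-\alpha}Z.
\]
Integrating \eqref{dh}, and using \eqref{tri} and $\epsilon^{2\alpha}\le\epsilon$, we arrive at
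\begin{equation}\label{X}
X^2\lesssim\|\nabla u^h(T_1)\|_2^2+\epsilon\big(X^2+X^{2-2\alpha}Z^2\big).
\end{equation}

\subsection{Estimate of $u^3$}

We have $\partial_3\Pi=2\sum_{i,j}R_iR_j(u^j\partial_3u^i)$. Testing the third equation of \eqref{NS} with $|u^3|^{m-2}u^3$ therefore gives
\begin{align*}
\frac1m\ddt\|w\|_2^2+\frac{4(m-1)}{m^2}\|\nabla w\|_2^2
&=-2\sum_{i,j=1}^3\int R_iR_j(u^j\partial_3u^i)\,|u^3|^{m-2}u^3\dx\\
&\lesssim\|\partial_3\bm u\|_q\big(\|u^3\|_{mq'}^m+\|u^h\|_b\|u^3\|_d^{m-1}\big).
\end{align*}
Here we used H\"older's inequality, the second identity in \eqref{space}, and the boundedness of $R_iR_j$ on $L^a$. The exponent is given by $\frac1a=\frac1q+\frac1{mq'}$ for $j=3$ and by $\frac1a=\frac1q+\frac1b$ for $j=1,2$; in both cases $1<a<\infty$.

Now integrate in time. Since $\|u^3\|_{mq'}^m=\|w\|_{2q'}^2$, the first term is covered by \eqref{tri}. For the second, use the second identity in \eqref{time} and \eqref{norms}. The result is
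\begin{equation}\label{Z}
Z^m\lesssim\|u^3(T_1)\|_m^m+\epsilon\big(Z^m+X^\alpha Z^{m-1}\big).
\end{equation}

\section{Some \textit{a priori} estimates for axisymmetric solutions}

Let $\bm u=u^r\bm e_r+u^\theta\bm e_\theta+u^3\bm e_3$ be axisymmetric, where $r=|x_h|$, and let $\omega^\theta=\partial_3u^r-\partial_ru^3$. Assume in this section that $\|\partial_3u^3\|_{L^p_tL^q_x}\le\epsilon$.

\subsection{Estimate of $u^r/r$}

Integrating the divergence condition $\partial_r(ru^r)=-r\partial_3u^3$ from the axis gives
\[
\frac{u^r}r(x)=-\int_0^1\sigma\,(\partial_3u^3)(\sigma x_h,x_3)\,\mathrm{d}\sigma.
\]
Minkowski's inequality then yields the Hardy inequality
\begin{equation}\label{hardy}
\Big\|\frac{u^r}r\Big\|_q\le\|\partial_3u^3\|_q\int_0^1\sigma^{1-\frac2q}\,\mathrm{d}\sigma=\frac{q'}2\|\partial_3u^3\|_q.
\end{equation}

\subsection{Estimate of $u^\theta$ and $\omega^\theta$}

With $\mathcal L=\partial_t+\bm u\cdot\nabla-\Delta+r^{-2}$, the angular components of the velocity and vorticity equations read
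\[
\mathcal Lu^\theta=-\frac{u^r}ru^\theta,\qquad \mathcal L\omega^\theta=\frac{u^r}r\omega^\theta+\partial_3\frac{(u^\theta)^2}r.
\]
We test them with $(u^\theta)^3$ and $\omega^\theta$, respectively. The integrals converge and the axis contributes no boundary term, because
\[
|\nabla u^\theta|+|u^\theta|/r\lesssim|\nabla\bm u|,\qquad|\nabla\omega^\theta|+|\omega^\theta|/r\lesssim|\nabla^2\bm u|.
\]
Writing $S=(u^\theta)^2$, we obtain
\begin{align*}
\frac14\ddt\|S\|_2^2+\frac34\|\nabla S\|_2^2+\Big\|\frac Sr\Big\|_2^2&=-\int\frac{u^r}rS^2\dx,\\
\frac12\ddt\|\omega^\theta\|_2^2+\|\nabla\omega^\theta\|_2^2+\Big\|\frac{\omega^\theta}r\Big\|_2^2&=\int\frac{u^r}r(\omega^\theta)^2\dx-\int\frac Sr\,\partial_3\omega^\theta\dx.
\end{align*}
The last integral is at most $\|S/r\|_2^2+\frac14\|\nabla\omega^\theta\|_2^2$ in absolute value, so it is absorbed when the two identities are added. With $G=(S,\omega^\theta)$, the remaining terms on the right are bounded by $\|u^r/r\|_q\|G\|_{2q'}^2$. Hence \eqref{tri} and \eqref{hardy} give
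\begin{equation}\label{G}
\|G\|_V^2\lesssim\|G(T_1)\|_2^2+\epsilon\|G\|_V^2.
\end{equation}

\section{Proof of Theorem \ref{thm}}

\begin{proof}
Suppose that $T^*\le T$, and let $\epsilon\in(0,1]$ be a small constant depending only on $q$. Since $p<\infty$, we can fix $T_1\in(0,T^*)$ such that the norm in \eqref{H1}, respectively \eqref{H2}, taken over $(T_1,T^*)$, is at most $\epsilon$. Let $T_2\in(T_1,T^*)$ be arbitrary.

$\bullet$ Assume \eqref{H1}.

Put $N=X+Z^{1/\alpha}$, so that $X\le N$ and $Z\le N^\alpha$. Then \eqref{X} and \eqref{Z} become
\[
X^2\lesssim\|\nabla u^h(T_1)\|_2^2+\epsilon N^2,\qquad Z^m\lesssim\|u^3(T_1)\|_m^m+\epsilon N^{\alpha m}.
\]
As $\alpha m\le3$, taking roots and adding gives
\[
N\le C\big(\|\nabla u^h(T_1)\|_2+\|u^3(T_1)\|_m^{1/\alpha}\big)+C\epsilon^{1/3}N.
\]
If $C\epsilon^{1/3}\le\frac12$, then $N$ is bounded independently of $T_2$. Thus $\|u^h\|_6\lesssim\|\nabla u^h\|_2$ and $\|u^3\|_m$ are bounded on $[T_1,T^*)$, where $m\ge4$.

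$\bullet$ Assume that $\bm u$ is axisymmetric and satisfies \eqref{H2}.

For small $\epsilon$, \eqref{G} bounds $\|G\|_V$ independently of $T_2$. Thus $\|u^\theta\|_4$ and $\|\omega^\theta\|_2$ are bounded on $[T_1,T^*)$. The field $\bm v=\bm u-u^\theta\bm e_\theta\in H^1$ is divergence free and has curl $\omega^\theta\bm e_\theta$. Hence $\|\bm v\|_6\lesssim\|\nabla\bm v\|_2=\|\omega^\theta\|_2$ is bounded as well.

In both cases, interpolation with $\|\bm u(t)\|_2\le\|\bm u_0\|_2$ shows that $\|\bm u(t)\|_4$ is bounded on $[T_1,T^*)$. This contradicts Lemma \ref{lem:cont}. Therefore $T^*>T$.
\end{proof}

\end{document}
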